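\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Colourful tori: a short proof]{A short proof that generic Szeg\H{o} tori are colourful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier proved that the invariant torus of the cubic Szeg\H{o} equation through a generic smooth function contains a dense $G_\delta$ set of functions lying in no Sobolev space $H^s$, $s>\frac12$. Their proof depends on their theorem on the generic growth of Sobolev norms. We give a short direct proof, which uses no dynamics and exhibits the singular functions. It rests on one elementary inequality for the gap between two consecutive singular values of a Hankel operator. By a separate short argument, we show that a torus consists of uniformly analytic functions whenever $\sup_r s_{r+1}/s_r<1$, where the $s_r$ are its singular values. This answers a question of the same authors.
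\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cubic Szeg\H{o} equation}
Let $\T=\R/2\pi\Z$ and $z={\rm e}^{ix}$. We write $L^2_+$ for the closed span of $1,z,z^2,\dots$ in $L^2(\T)$, and $\Pi$ for the orthogonal projector onto it. The inner product $(\cdot|\cdot)$ is linear in its first argument, and $\|\cdot\|$ is the associated norm. For $u\in L^2_+$, put
$$\|u\|_{H^s}^2=\sum_{n\ge0}(1+n)^{2s}|\hat u(n)|^2\in[0,\infty]\ .$$
These norms define the spaces $H^s_+$ and the Fr\'echet space $C^\infty_+=\bigcap_sH^s_+$, in which polynomials are dense.

The cubic Szeg\H{o} equation $i\partial_tu=\Pi(|u|^2u)$ was introduced by G\'erard and Grellier \cite{GG1}, who integrated it by means of two Hankel operators \cite{GG1,GG2}. Let $S$ be multiplication by $z$ on $L^2_+$. For $u\in H^{1/2}_+$, these are the antilinear operators
$$H_uh=\Pi(u\bar h)\ ,\qquad K_u=S^*H_u=H_uS=H_{S^*u}\ .$$
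Their matrices are $(\hat u(n+p))_{n,p\ge0}$ and $(\hat u(n+p+1))_{n,p\ge0}$, so the Hilbert--Schmidt norm of $H_u$ is $\|u\|_{H^{1/2}}$. The squares $H_u^2$ and $K_u^2$ are linear, nonnegative and compact. From $SS^*=I-(\cdot|1)1$ and $H_u1=u$ one gets
\begin{equation}\label{rankone}
K_u^2=H_u^2-(\cdot|u)u\ .
\end{equation}
Let $(\rho_j)_{j\ge1}$ and $(\sigma_k)_{k\ge1}$ be the singular values of $H_u$ and $K_u$, in nonincreasing order, counted with multiplicity and completed by zeros if the rank is finite. Set $s_{2j-1}=\rho_j$ and $s_{2k}=\sigma_k$. By the min--max principle and \eqref{rankone}, we have $s_1\ge s_2\ge\cdots$, and each $s_r$ is a continuous function of $u\in H^{1/2}_+$.

\subsection{The spectral transform}
The set $H^{1/2}_{+,\rm gen}$ consists of those $u$ for which $(s_r)$ is strictly decreasing. For such $u$, the positive eigenvalues of $H_u^2$ and $K_u^2$ are simple. By antilinearity there are orthonormal systems $(e_j)$ and $(f_k)$, unique up to signs, with
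$$H_ue_j=\rho_je_j\ ,\qquad K_uf_k=\sigma_kf_k\ .$$
No $\rho_j$ equals a $\sigma_k$, so \eqref{rankone} shows that $(e_j|u)$ and $(f_k|u)$ are nonzero. The \emph{angles} of $u$ are
$$\psi_{2j-1}=\arg\,(e_j|u)^2\in\T\ ,\qquad \psi_{2k}=\arg\,(f_k|u)^2\in\T\ .$$
Thus an angle vanishes exactly when the corresponding inner product is real.

For a strictly decreasing, square summable sequence $(s_r)_{r\ge1}$ of positive numbers, let $\mathcal T((s_r))$ be the set of $u\in H^{1/2}_+$ with these singular values. It is invariant under the Szeg\H{o} flow, and it is called a torus for the following reason.

\begin{theorem}[{\cite[Theorem 1.2]{GG2}}]\label{param}
The map $u\mapsto(\psi_r)_{r\ge1}$ is a homeomorphism from $\mathcal T((s_r))$, with the $H^{1/2}$ topology, onto $\T^\infty$, with the product topology.
\end{theorem}

(In the notation of \cite{GG2}, $\psi_{2j-1}=\varphi_j$ and $\psi_{2k}=-\theta_k$. Statement numbers refer to arXiv versions throughout.) Theorem \ref{param} is the setting of the problem and carries no information on regularity beyond $H^{1/2}$. It is the only result from the theory of the Szeg\H{o} equation on which our two theorems depend.

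\subsection{Overview of the results}
Our purpose is to give a simple proof of the main theorem of \cite{GG4}.

\begin{theorem}[{\cite[Theorem 2]{GG4}}]\label{main}
There is a dense $G_\delta$ subset $\mathscr G$ of $C^\infty_+$, contained in $H^{1/2}_{+,\rm gen}$, with the following property. If $u\in\mathscr G$ and $\mathcal T$ is the torus through $u$, then $\mathcal T\setminus\bigcup_{s>1/2}H^s_+$ is a dense $G_\delta$ subset of $\mathcal T$ for the $H^{1/2}$ topology.
\end{theorem}

The original proof starts from the theorem of \cite{GG3} that generic smooth solutions are unbounded in every $H^s$, $s>\frac12$. That theorem is obtained by following the nonlinear Fourier transform, extended to multiple singular values, as several $s_r$ collapse. To pass from unbounded trajectories to singular functions, \cite{GG4} then uses the generic rational independence of the $s_r^2$, the density of trajectories in the torus, well-posedness in $H^s$, and Baire's theorem on the torus. We replace all these steps by the following inequality.

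\begin{proposition}\label{gap}
Let $v\in H^{1/2}_{+,\rm gen}$ and $j\ge1$. Assume that $\psi_r=0$ for every $r$ such that $s_r\le2\rho_j$. Then, for every integer $n\ge1$ and every $s>\frac12$,
\begin{equation}\label{gapineq}
\rho_j\le4n\,(\rho_j-\rho_{j+1})+n^{\frac12-s}\,\|v\|_{H^s}\ .
\end{equation}
\end{proposition}

The idea is that two close singular values with zero angles produce a vector in the range of $H_v$ which is almost fixed by $S^*$. Such a vector lives at high frequencies, and a regular symbol cannot reach them.

We shall say that $(s_r)$ has \emph{small gaps} if
\begin{equation}\label{small}
\text{for every $m\ge1$,}\quad\rho_j-\rho_{j+1}<\rho_j^m\quad\text{for infinitely many $j$.}
\end{equation}
On a torus with small gaps, \eqref{gapineq} shows that every point with finitely many nonzero angles is singular, and these points are dense. Small gaps are generic because $p+\e z^{2d+1}$ has the multiple singular value $\e$ whenever $p$ is a polynomial of degree less than $d$.

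Several ideas behind this argument come from earlier work. The role of close singular values was discovered in \cite{GG3}. Zero angles are used in the appendix of \cite{GG4} to bound the $C^1$ norm of rational symbols from below, and the semicontinuity argument which gives the $G_\delta$ property is also in \cite{GG4}. Proposition \ref{gap} is a quantitative relative of two known facts. One is that the nonzero eigenvalues of a nonnegative Hankel matrix are simple, a case of the multiplicity theorem of Megretskii, Peller and Treil \cite{MPT}. The other is that $H_u^2$ and $K_u^2$ cannot have the same eigenspace for a positive eigenvalue, which is proved in \cite[Chapter 3]{GG3} by iterating $S^*$.

The two other theorems of \cite{GG4} concern the opposite situation. They give uniform analyticity when $s_{r+1}\le\delta s_r$ with $\delta$ small \cite[Theorem 3]{GG4}, and when $(s_r)$ is geometric and $\psi_r$ is proportional to $r$ \cite[Theorem 4]{GG4}. Both follow from the next statement.

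\begin{theorem}\label{analytic}
For every $\delta\in(0,1)$ there is $\kappa(\delta)<1$, with $\kappa(\delta)\to0$ as $\delta\to0$, such that the following holds. If $s_{r+1}\le\delta s_r$ for all $r$, then every $u\in\mathcal T((s_r))$ satisfies
$$|\hat u(n)|\le s_1\,\kappa(\delta)^{2n}\ ,\qquad n\ge0\ .$$
In particular, the elements of the torus are holomorphic and uniformly bounded in any disc $|z|<R$ with $R\,\kappa(\delta)^2<1$.
\end{theorem}

Whether every $\delta<1$ can be allowed is the first open problem in \cite{GG4}. We know of no earlier answer.

\subsection{Open problems}
Theorem \ref{analytic} and condition \eqref{small} leave a wide range undecided, and it would be interesting to describe the sequences whose torus is bounded in a given $H^s$. We also do not address the second problem of \cite{GG4}, on the $C^1$ regularity of the point with zero angles.

\subsection{Organisation of the paper}
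Section \ref{melting} contains the whole proof of Theorem \ref{main}, including that of Proposition \ref{gap}. Section \ref{lacunary} is independent of it and proves Theorem \ref{analytic}.

\section{The melting pot property}\label{melting}

We first derive Theorem \ref{main} from Proposition \ref{gap} and the following lemma, and then prove these two statements.

\begin{lemma}\label{generic}
There is a dense $G_\delta$ subset $\mathscr G$ of $C^\infty_+$ whose elements belong to $H^{1/2}_{+,\rm gen}$ and satisfy \eqref{small}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal T$ be the torus through some $u\in\mathscr G$, and let $\mathcal S=\mathcal T\setminus\bigcup_{s>1/2}H^s_+$. The complement of $\mathcal S$ in $\mathcal T$ is the union of the sets
$$\{v\in\mathcal T:\ \|v\|_{H^{1/2+1/\ell}}\le\ell\}\ ,\qquad\ell=1,2,\dots,$$
which are closed by Fatou's lemma. So $\mathcal S$ is a $G_\delta$. By Theorem \ref{param}, the points $v\in\mathcal T$ with finitely many nonzero angles are dense in $\mathcal T$. It remains to see that any such $v$ belongs to $\mathcal S$.

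Fix $s>\frac12$ and put $a=2/(s-\frac12)$. Since $\rho_j\to0$, Proposition \ref{gap} applies to $v$ for all large $j$. By \eqref{small}, there are arbitrarily large $j$ with $\rho_j\le1$ and $\rho_j-\rho_{j+1}\le\rho_j^{a+2}$. For these $j$, choose an integer $n$ between $\rho_j^{-a}$ and $2\rho_j^{-a}$. Then \eqref{gapineq} gives
$$\rho_j\le8\rho_j^2+\rho_j^2\,\|v\|_{H^s}\ .$$
Dividing by $\rho_j^2$ and letting $j\to\infty$, we get $\|v\|_{H^s}=\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{gap}}
Write $H=H_v$, $K=K_v$, $\rho=\rho_j$ and $\eta=\rho_j-\rho_{j+1}$. The numbers $(e_j|v)$ and $(e_{j+1}|v)$ are real, so there is a unit vector
$$h=\alpha e_j+\beta e_{j+1}\ ,\qquad\alpha,\beta\in\R\ ,$$
orthogonal to $v$. We have $Hh=\alpha\rho_je_j+\beta\rho_{j+1}e_{j+1}$, and $K^2h=H^2h$ by \eqref{rankone}. Hence
\begin{equation}\label{almost}
\|Hh-\rho h\|\le\eta\ ,\qquad\|K^2h-\rho^2h\|\le\rho_j^2-\rho_{j+1}^2\le2\rho\eta\ .
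\end{equation}

We claim that $\|Kh-\rho h\|\le2\eta$. Expand $h=h_0+\sum_kc_kf_k$, with $h_0\in\ker K$. Then
\begin{align*}
\|Kh-\rho h\|^2&=\rho^2\|h_0\|^2+\sum_k|\sigma_k\overline{c_k}-\rho c_k|^2\ ,\\
\|K^2h-\rho^2h\|^2&=\rho^4\|h_0\|^2+\sum_k|\sigma_k^2-\rho^2|^2\,|c_k|^2\ .
\end{align*}
By \eqref{almost}, the claim follows once we check that, for every $k$,
\begin{equation}\label{term}
\rho\,|\sigma_k\overline{c_k}-\rho c_k|\le|\sigma_k-\rho|\,(\sigma_k+\rho)\,|c_k|\ .
\end{equation}
If $\sigma_k>2\rho$, this is the triangle inequality together with $\rho\le\sigma_k-\rho$. If $\sigma_k\le2\rho$, then $(v|f_k)$ is real, and \eqref{rankone} gives
$$(\rho_i^2-\sigma_k^2)\,(e_i|f_k)=(e_i|v)\,(v|f_k)\in\R\ ,\qquad i=j,\,j+1\ .$$
So $c_k=(h|f_k)$ is real, and \eqref{term} follows from $\rho\le\sigma_k+\rho$. The claim is proved.

Now put $w=Hh$. Since $S^*w=Kh$, the claim and \eqref{almost} yield $\|w-S^*w\|\le3\eta$ and $\|w\|\ge\rho-\eta$. As $S^*$ is a contraction,
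$$\rho-\eta\le\|w\|\le3n\eta+\|S^{*n}w\|\ .$$
Finally $S^{*n}w=H_{S^{*n}v}h$. Bounding the norm of this operator by its Hilbert--Schmidt norm, we find
$$\|S^{*n}w\|^2\le\sum_{m\ge n}(1+m-n)\,|\hat v(m)|^2\le n^{1-2s}\,\|v\|_{H^s}^2\ .$$
The last two displays give \eqref{gapineq}.\qed

\subsection{Proof of Lemma \ref{generic}}
For $m\ge1$, consider the open subsets of $C^\infty_+$
\begin{align*}
\mathcal U_m&=\{u:\ \rho_j<1/m\ \text{ and }\ \rho_j-\rho_{j+1}<\rho_j^m\ \text{ for some }j\}\ ,\\
\mathcal O_m&=\{u:\ s_1>s_2>\dots>s_m\}\ ,
\end{align*}
and set $\mathscr G=\bigcap_m(\mathcal U_m\cap\mathcal O_m)$. Every element of $\mathscr G$ lies in $H^{1/2}_{+,\rm gen}$ and satisfies \eqref{small}. By Baire's theorem, it suffices to approximate an arbitrary polynomial by elements of $\mathcal U_m$, and by elements of $\mathcal O_m$.

\medskip\noindent\emph{Density of $\mathcal U_m$.}
Let $p$ be a polynomial of degree less than $d$, and let $u=p+\e z^{2d+1}$ with $0<\e<1/m$. Then
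$$H_uz^d=\e z^{d+1}\ ,\qquad H_uz^{d+1}=\e z^d\ .$$
So $\e^2$ is a multiple eigenvalue of $H_u^2$, that is, $\rho_j=\rho_{j+1}=\e$ for some $j$. Hence $u\in\mathcal U_m$, and $u\to p$ as $\e\to0$.

\medskip\noindent\emph{Density of $\mathcal O_m$.}
This is known (see the proof of \cite[Lemma 7]{GG2}), but here is a direct argument. Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. For $p\in\mathcal P_d$, the matrices of $H_p$ and $K_p$ vanish outside square blocks $A$ and $B$ of sizes $d+1$ and $d$. The eigenvalues of $AA^*\oplus BB^*$ are $s_1^2,\dots,s_{2d+1}^2$. The discriminant of its characteristic polynomial is a polynomial in the real and imaginary parts of the coefficients of $p$. Unless it vanishes identically, it is nonzero on a dense subset of $\mathcal P_d$, and this subset lies in $\mathcal O_m$ when $2d+1\ge m$. So we only need, for each $d$, one element of $\mathcal P_d$ with $s_1>\dots>s_{2d+1}>0$.

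For $d=0$, take $p=1$. Given such an element $p\in\mathcal P_{d-1}$, consider $p+\e z^d$ as $\e\to0^+$. Its singular values $s_1,\dots,s_{2d-1}$ tend to those of $p$, which are distinct and positive. Its blocks $A$ and $B$ have $\e$ on the antidiagonal and zeros below it, so
$$\rho_1\cdots\rho_{d+1}=|\det A|=\e^{d+1}\ ,\qquad\sigma_1\cdots\sigma_d=|\det B|=\e^d\ .$$
Therefore $s_{2d}\sim c\,\e^d$ and $s_{2d+1}\sim c'\e^{d+1}$ with $c,c'>0$, and $p+\e z^d$ has the required property for small $\e$.\qed

\medskip
The proof of Theorem \ref{main} is complete.

\begin{remark}
The implication used in \cite{GG4} can now be reversed. The Szeg\H{o} flow rotates $\psi_r$ at speed $s_r^2$ \cite[Theorem 1.2]{GG2}. If the $s_r^2$ are linearly independent over $\Q$, every trajectory is therefore dense in its torus. Balls of $H^s_+$ are closed in $H^{1/2}_+$, so under \eqref{small} no such trajectory is bounded in $H^s$, $s>\frac12$. Since independence is generic \cite[Lemma 2]{GG4}, this recovers the generic unboundedness proved in \cite{GG3}, though not its superpolynomial rate.
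\end{remark}

\section{Bounded analytic tori}\label{lacunary}

In this section we prove Theorem \ref{analytic}. Let $u\in\mathcal T((s_r))$, $H=H_u$ and $K=K_u$. We use the seminorms on $L^2_+$ defined by
$$\|h\|_H^2=\sum_j\rho_j\,|(h|e_j)|^2\ ,\qquad\|h\|_K^2=\sum_k\sigma_k\,|(h|f_k)|^2\ .$$
Studying the shift in the seminorm $\|\cdot\|_H$ is an idea of \cite{MPT}; see also \cite[Section 3]{LT}, where $S$ is shown to strictly decrease it. We need a uniform version of this fact.

\begin{lemma}\label{contraction}
For every $\delta\in(0,1)$ there is $\kappa=\kappa(\delta)<1$, tending to $0$ with $\delta$, such that $\|h\|_K\le\kappa\|h\|_H$ for all $h\in L^2_+$ whenever $s_{r+1}\le\delta s_r$ for all $r$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{analytic}]
We have $(Hh|g)=\sum_j\rho_j(e_j|h)(e_j|g)$, and similarly for $K$. Hence
$$|(Hh|g)|\le\|h\|_H\|g\|_H\ ,\qquad|(Kh|g)|\le\|h\|_K\|g\|_K\ .$$
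Given $h$, take $g=\sum_j(e_j|Sh)\,e_j$. Then $\|g\|_H=\|Sh\|_H$, and
$$\|Sh\|_H^2=(HSh|g)=(Kh|g)\le\|h\|_K\|g\|_K\le\kappa^2\,\|h\|_H\,\|Sh\|_H\ .$$
So $\|Sh\|_H\le\kappa^2\|h\|_H$, and
$$|\hat u(n)|=|(Hz^n|1)|\le\|S^n1\|_H\,\|1\|_H\le\kappa^{2n}\|1\|_H^2\le s_1\kappa^{2n}\ .\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{contraction}}
We combine Kosaki's integral formula for the geometric mean \cite{Ko} with the device, due to Bhatia, Davis and McIntosh \cite{BDM}, of modifying a Fourier multiplier inside a spectral gap. Let $L=\log(1/\delta)$ and $\omega(t)=1/\cosh(\pi t)$, so that
$$\int_\R\omega(t)\,{\rm e}^{it\xi}\,dt=\frac1{\cosh(\xi/2)}\ ,\qquad\|\omega\|_{L^1}=1\ .$$
Define $\kappa=\inf\|\omega-\phi\|_{L^1}$, the infimum being taken over those $\phi\in L^1(\R)$ whose Fourier transform vanishes for $|\xi|\ge L$.

The Fej\'er kernel $F_L(t)=(1-\cos Lt)/(\pi Lt^2)$ is such a function, and it has integral $1$. Since $\omega>0$, dominated convergence gives
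$$\|\omega-\e F_L\|_{L^1}=1-\e+o(\e)\qquad\text{as }\e\to0^+\ ,$$
so $\kappa<1$. The choice $\phi=\omega*F_L$ shows that $\kappa\to0$ as $L\to\infty$.

Both seminorms are continuous on $L^2_+$ and vanish on $\ker H$, because $\ker H\subset\ker K$. We may therefore assume that $h$ is a finite sum $\sum_jx_j\rho_j^{-1/2}e_j$, so that $\|h\|_H=\|x\|_{\ell^2}$. Put $U_{jk}=(e_j|f_k)$. By duality, it suffices to prove that
\begin{equation}\label{bilinear}
\Big|\sum_{j,k}(\sigma_k/\rho_j)^{1/2}\,U_{jk}\,x_jy_k\Big|\le\kappa\,\|x\|_{\ell^2}\|y\|_{\ell^2}
\end{equation}
for every finitely supported sequence $y$.

The matrix $(U_{jk})$ is a contraction on $\ell^2$ by Bessel's inequality. So is $(\sigma_kU_{jk}/\rho_j)$, as one sees by applying $\|Kg\|\le\|Hg\|$ to $g=\sum_jx_j\rho_j^{-1}e_j$. Hence their average
$$M_{jk}=\tfrac12\,(1+\sigma_k/\rho_j)\,U_{jk}$$
is a contraction. The numbers $\xi_{jk}=\log(\sigma_k/\rho_j)$ satisfy $|\xi_{jk}|\ge L$. Thus, for any $\phi$ as above,
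$$(\sigma_k/\rho_j)^{1/2}\,U_{jk}=\frac{M_{jk}}{\cosh(\xi_{jk}/2)}=\int_\R(\omega-\phi)(t)\,M_{jk}\,\rho_j^{-it}\sigma_k^{it}\,dt\ .$$
For each $t$, the matrix $(M_{jk}\rho_j^{-it}\sigma_k^{it})$ is again a contraction. So the left-hand side of \eqref{bilinear} is at most $\|\omega-\phi\|_{L^1}\|x\|_{\ell^2}\|y\|_{\ell^2}$. Taking the infimum over $\phi$ proves \eqref{bilinear}.\qed

\begin{thebibliography}{9}

\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{GG1} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810; arXiv:0906.4540.

\bibitem{GG2} P. G\'erard and S. Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012), 707--754; arXiv:1011.5479.

\bibitem{GG3} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017); arXiv:1508.06814.

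\bibitem{GG4} P. G\'erard and S. Grellier, \emph{Generic colourful tori and inverse spectral transform for Hankel operators}, Tunisian J. Math. 1 (2019), 347--372; arXiv:1712.02073.

\bibitem{Ko} H. Kosaki, \emph{Arithmetic-geometric mean and related inequalities for operators}, J. Funct. Anal. 156 (1998), 429--451.

\bibitem{LT} Z. Liang and S. Treil, \emph{A dynamical system approach to the inverse spectral problem for Hankel operators: a model case}, arXiv:2203.10650.

\bibitem{MPT} A. V. Megretskii, V. V. Peller and S. R. Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. 174 (1995), 241--309.

\end{thebibliography}
\end{document}
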